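\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\ve}{\operatorname{vec}}
\newcommand{\sca}{\operatorname{sc}}
\newcommand{\tM}{\tilde M}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Sk}{(S\kappa)}
\newcommand{\Sl}{(S\lambda)}
\newcommand{\SF}{(SF)}
\newcommand{\kl}{(\kappa\lambda)}
\newcommand{\kF}{(\kappa F)}
\newcommand{\lF}{(\lambda F)}
\newcommand{\medbox}[1]{\boxed{\;#1\;}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Hidden symmetries\\ of a spinning black hole in the Kerr space-time,\\ up to fourth order in spin}
\author{Claude}
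\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a small spinning black hole moving in the Kerr space-time, as a Hamiltonian system on a ten-dimensional phase space. We prove that this system is Liouville integrable up to and including the fourth order in the spin of the small body. The result is exact in the gravitational constant and covers both bound and unbound orbits. R\"udiger's invariant is conserved without any correction, while Carter's constant has to be deformed. Integrability was known up to second order. At third and fourth order it had been conjectured, in an asymptotic form, on the basis of scattering amplitudes.

The proof uses a chiral Poisson bracket, similar to that of the supercotangent bundle. A grading confines the possible obstructions to three terms, which we compute.
\end{abstract}

\section{Introduction}

The geodesic flow of the Kerr metric is completely integrable. Energy, axial angular momentum and rest mass are completed by Carter's constant \cite{Car68}, which comes from a Killing--Yano tensor $\cY$ rather than from an isometry. A compact body orbiting a much heavier black hole does not follow a geodesic, because its spin and the multipoles induced by its spin couple to the curvature. Whether the hidden symmetry survives these couplings is a basic question in the relativistic two-body problem.

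The answer is known at the first two orders. At first order in spin, R\"udiger found a deformation of Carter's constant and a new invariant, linear in spin \cite{Rud}. Gibbons, Rietdijk and van Holten obtained the analogous constants for the particle with Grassmann spin variables \cite{GRH93}. At second order, Comp\`ere, Druart and Vines showed that both constants persist if the body has the quadrupole moment of a black hole \cite{CDV23}. Ramond proved Liouville integrability at that order \cite{Ram24}, and Ramond, Isoyama and Druart extended it to Einstein spaces with a Killing--Yano tensor \cite{RID26}.

Beyond second order, the evidence comes from scattering. Akpinar, Brown, Gonzo and Zeng observed that, at low orders in the gravitational constant, the flat-space versions of these constants take equal values in the far past and in the far future \cite{ABGZ25}. This led to the conjecture that a black hole probe in the Kerr space-time is asymptotically integrable, at all orders in the gravitational constant, up to fourth order in its spin \cite[Section 5.4]{Akp26}. J.-H.~Kim has obtained constants of motion at all orders in spin in the self-dual sector \cite{Kim26}, and S.~Kim and S.~Lee have studied the electromagnetic analogue \cite{KL26}. To our knowledge, no such constants were known at third order in the Kerr space-time itself.

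We construct them up to fourth order, along the whole orbit. The state of the body is a triple $(x,p,a)$, formed by its position, its momentum and its spin vector per unit mass. The Poisson bracket and the Hamiltonian $H$ are given in Definition \ref{model}. The main result of this paper is the following.

\begin{thm}\label{main}
Let $(\cM,g)$ be an analytic Ricci-flat space-time of dimension four, with a Killing--Yano tensor $\cY$ whose self-dual part has non-zero square. Set $Q=\cY(p,a)$. There is a real function $K=-g(\cY p,\cY p)/g(p,p)+O(a)$ such that
$$
\medbox{\{Q,H\}=O(a^5),\qquad \{K,H\}=O(a^5),\qquad \{Q,K\}=O(a^5).}
$$
In the Kerr space-time, $H$, $Q$, $K$, the energy and the axial angular momentum are five functions in involution modulo $O(a^5)$. For small spin they are generically independent on the ten-dimensional phase space.
\end{thm}

The curvature corrections to $K$ decay at infinity, so the theorem contains the asymptotic statement. Up to third order, the couplings of the body are fixed by the multipoles of a Kerr black hole. At fourth order, terms quadratic in the curvature become possible, and the theorem concerns the specific one written in Definition \ref{model}. Remark \ref{compton} compares it with the Compton amplitude usually attributed to a black hole.

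Our formalism resembles that of Michel's study of the supercotangent bundle \cite{Mic10}. There, spin is described by an exact symplectic form, whose potential is the Liouville form plus a spin connection term. Symmetries are handled through their comoments, and observables are organized by a grading and computed from invariants of the rotation group. We treat hidden symmetries in a similar setting, with two differences. First, our spin variables commute, since in dimension four a product of three Grassmann bilinears vanishes. Second, we keep only their left-handed half, as in the chiral approach to massive fields of Ochirov and Skvortsov \cite{OS22}. The action we use is of the kind introduced by Guevara, Maybee, Ochirov, O'Connell and Vines \cite{GMOOV21} and developed by J.-H.~Kim \cite{Kim25,Kim26}. Its exact solvability in half-flat backgrounds, which we need, is an idea of the latter work. What is new here is the treatment of the interaction between the two chiralities.

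Let us describe the content of the paper. In Section 2 we write the Kerr geometry in terms of vectors of $\mathbb{C}^3$ and of two Coulomb potentials, with charges $M$ and $\tM$. In Section 3 we define the dynamics and introduce the chiral bracket and the grading. In Section 4 we build constants of motion which are exact if $M=0$ or $\tM=0$. In Section 5 we compute the remaining terms, which are proportional to $M\tM$, and prove Theorem \ref{main}. Section 6 lists open questions.

\section{Preliminaries}

The metric has signature $(+,-,-,-)$ and $R(v,v')=[\nabla_v,\nabla_{v'}]-\nabla_{[v,v']}$. We complexify the space-time locally, and all constructions make sense for holomorphic metrics.

\subsection{Quaternionic calculus}

A complex quaternion is written $v=\sca v+\ve v\in\mathbb{C}\oplus\mathbb{C}^3$, and $\bar v=\sca v-\ve v$. The product of $c,d\in\mathbb{C}^3$ is $-c\cdot d+c\times d$. We write $c^2$ for $c\cdot c$ and, from Section 2.3 on, $(cd)$ for $c\cdot d$.

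An oriented orthonormal frame identifies tangent vectors with complex quaternions, so that $g(v,v')=\sca(v\bar v')$. Rotations act by $v\mapsto\Lambda v\tilde\Lambda^{-1}$, and the Levi-Civita connection reads $Dv=dv+\Gamma v+v\tilde\Gamma$. A $2$-form is a pair made of a left vector and a right vector of $\mathbb{C}^3$, with
$$
v\wedge v'\longleftrightarrow\big(\ve(v\bar v'),\ \ve(\bar vv')\big).
$$
The curvature splits accordingly as $R=R^++R^-$.

\subsection{Structure equations}

The Hodge dual $\sh$ of $\cY$ satisfies $\nabla_v\sh=v\wedge\xi$. In a Ricci-flat space-time $\xi$ is a Killing vector, see \cite{FKK17}. Writing $\sh\leftrightarrow(\ka,-\tilde\ka)$, we get
\begin{equation}\label{dkappa}
\nabla_v\ka=\ve(v\bar\xi),\qquad \nabla_v\tilde\ka=\ve(\bar\xi v).
\end{equation}
We set $\zeta=(\ka^2)^{1/2}$ and $\tilde\zeta=(\tilde\ka^2)^{1/2}$, which are non-zero by hypothesis. The next lemma restates well-known facts.

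\begin{lem}\label{structure}
There are constants $M,\tM$ with the following property. Let $A,\Psi$ be the gradient and the Hessian of $U(\ka)=-M/\zeta$, and $\tilde A,\tilde\Psi$ those of $-\tM/\tilde\zeta$. Then
$$
\nabla_v\xi=Av+v\tilde A,\qquad
R(v,v')v''=\big(\Psi\ve(v\bar v')\big)v''-v''\big(\tilde\Psi\ve(\bar vv')\big).
$$
\end{lem}
\begin{proof}
Since $\xi$ is Killing and $g$ is Ricci-flat, both formulas hold for some vectors $A,\tilde A$ and some symmetric trace-free matrices $\Psi,\tilde\Psi$. The Ricci identity for (\ref{dkappa}) gives $(\Psi c)\times\ka=c\times A$ for all $c\in\mathbb{C}^3$. Hence $A=\phi\ka$ and $\Psi=\phi(1-3\ka\otimes\ka/\zeta^2)$ for a function $\phi$. The Killing identity $\nabla_v(\nabla\xi)=R(v,\xi)$ reads $\nabla_vA=\Psi\nabla_v\ka$, so $\phi\zeta^3$ is constant. The right-handed part is treated in the same way.
\end{proof}

\begin{rmk}\label{free}
Consider the complex Kerr--NUT metrics in Carter's form \cite{Car68b,FKK17}, with radial and angular functions $c_0-2c_1r+c_2r^2$ and $c_0+2c_3y-c_2y^2$. Up to constant factors, $\zeta,\tilde\zeta$ are $r\pm iy$ and $M,\tM$ are $c_1\pm ic_3$. At a given point, $c_0$ and $c_2$ prescribe the squared norms of the components of $\xi$ in the two principal planes of $\sh$. So, for any $M$ and $\tM$, generic values of $(\ka,\tilde\ka,\xi)$ occur.
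\end{rmk}

Given a momentum $p$ at a point $z$, we convert everything into left-handed objects:
$$
\mu=g(p,p),\quad \la=p\tilde\ka p^{-1},\quad Y=\ka-\la,\quad P=p\bar\xi=E+F,\quad B=p\tilde Ap^{-1}=\beta\la .
$$
Here $E$ is a scalar, $F\in\mathbb{C}^3$ and $\beta=\tM/\tilde\zeta^3$, with $\tilde\zeta^2=\la^2$. One has $\cY p=\pm\frac i2Yp$. Under a covariant variation $\delta z=Wp$, $\delta p=wp$, where $W$ and $w$ are quaternions, Lemma \ref{structure} gives
\begin{equation}\label{var}
\medbox{\delta\ka=\ve(WP),\quad \delta\la=\ve(PW)+2\ve w\times\la,\quad \delta P=wP-\mu(\bar WA+B\bar W).}
\end{equation}

\subsection{Identities for the Coulomb potential}

We write $U_{c_1\dots c_j}$ for the $j$-th derivative of $U$ at $\ka$ along the vectors $c_1,\dots,c_j$. The same notation is used for $Z=-M\zeta$, whose gradient is $U\ka$. For $S,c,d,c_i\in\mathbb{C}^3$ we have
\begin{gather}
U_{c_1\dots c_j\ka}=-(j+1)U_{c_1\dots c_j},\qquad Z_{c_1\dots c_j\ka}=(1-j)Z_{c_1\dots c_j},\label{hom}\\
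Z_{c_1\dots c_jc}=(\ka c)U_{c_1\dots c_j}+\sum_i(c_ic)U_{c_1\dots\widehat{c_i}\dots c_j},\label{Z}\\
U_{S\dots S,\ka\times S}=0,\qquad U_{S\dots Sc,\ka\times S}=U_{S\dots S,S\times c},\label{rot}\\
U_{S,S\times c,S\times d}=-(cd)U_{SSS}-S^2U_{Scd}+(Sc)U_{SSd}+(Sd)U_{SSc}.\label{harm}
\end{gather}
They express, in this order, homogeneity, the Leibniz rule, invariance under rotations about $S$, and harmonicity. By (\ref{Z}), the symmetry of $Z_{c_1\dots c_jdc}$ in $c$ and $d$ yields
\begin{equation}\label{exch}
(\ka c)U_{c_1\dots c_jd}-(\ka d)U_{c_1\dots c_jc}=\sum_i\big[(c_id)U_{c_1\dots c\dots c_j}-(c_ic)U_{c_1\dots d\dots c_j}\big],
\end{equation}
where $c$, or $d$, takes the place of $c_i$.

\section{Geometry of the phase space}

\subsection{The symplectic form and the Hamiltonian}

Let $\cP_J$ be the ten-dimensional manifold of triples $(x,p,a)$ with $p$ timelike, $g(p,a)=0$ and $|p||a|=J$. Choose unit vectors $e_1,e_2$ such that $(p,e_1,e_2,a)$ is a positively oriented orthogonal frame. Put $b=-2ia$, and consider the complex geodesic
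$$
z_t=\exp_x\big((t-\tfrac12)b\big),\qquad 0\le t\le1 .
$$
We transport $p,b,e_1,e_2$ parallel along it. At each $t$ this defines the $1$-forms $\theta_t=g(p,dz_t)$ and $\varpi_t=g(e_2,De_1)$.

\begin{defi}\label{model}
The black hole probe is the Hamiltonian system $(\cP_J,d\Phi,H)$, where
$$
\medbox{\Phi=\frac{\theta_0+\theta_1}2+J\int_0^1\varpi_t\,dt,\qquad H=\frac\mu2+\frac1{24}\,g\big(R^+(b,p)b,\,R^-(b,p)b\big),}
$$
and the curvature in $H$ is evaluated at $x$.
\end{defi}

A rotation of $(e_1,e_2)$ changes $\Phi$ by a closed form, so $d\Phi$ is defined on $\cP_J$. Complex conjugation exchanges $t$ with $1-t$ and $R^+$ with $R^-$, so $\Phi$ and $H$ are real. The Hamiltonian vector field of $\varphi$ is defined by $\iota_Xd\Phi=-d\varphi$, and $\{\psi,\varphi\}=X\psi$. We let $J$ vary and expand in powers of $a$.

\begin{rmk}
Let superscripts denote derivatives at $u=0$ along the real geodesic $u\mapsto\exp_x(ua)$. Then
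$$
\Phi=\sum_{j\ge0}(-1)^j\Big(\frac{\theta^{(2j)}}{(2j)!}+J\frac{\varpi^{(2j)}}{(2j+1)!}\Big),\qquad \theta^{(2)}=g(R(a,p)a,dx),\quad\varpi^{(1)}=g(R(a,dx)e_1,e_2).
$$
The term $j=0$ is the classical potential for the Mathisson--Papapetrou equations \cite{Kun72}. To first order in the curvature and on free motion, the other terms are the electric and magnetic multipole couplings of \cite{LS15} with all coefficients equal to one. These are the multipoles of a Kerr black hole. For dimensional reasons, a coupling which is quadratic in the curvature and involves no other length than $a$ is $O(a^4)$.
\end{rmk}

\subsection{Chiral coordinates}

We orient the complexified space-time by the orthonormal frame $(p/|p|,ie_1,ie_2,b/|b|)$, and write this frame as $\Lambda(1,\mathsf i,\mathsf j,\mathsf k)\tilde\Lambda^{-1}$. From now on, our coordinates are the end point $z=z_0$, the momentum $p$ at $z$, and the left vector
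$$
S=p\bar b=-2J\Lambda\mathsf k\Lambda^{-1},\qquad\text{so that } b=-Sp/\mu .
$$
The notations $O(a^j)$ and $O(S^j)$ are equivalent. Along $z_t$ we use parallel frames, in which $p$ and $S$ are constant.

\begin{prop}\label{chiral}
We have $\Phi=\Phi_0+\Theta$, with $\Phi_0=g(p,dz)+S\cdot(d\Lambda\,\Lambda^{-1}+\Gamma)$ and
\begin{equation}\label{Theta}
\Theta=\int_0^1(1-t)\,g\big(R^+(b,p)b,dz_t\big)\,dt .
\end{equation}
On a variation with $\delta z_t=W_tp$, this gives $-\Theta=\int_0^1(1-t)\tau_t\,dt$, where
\begin{equation}\label{tau}
\tau_t=U_{SS}\sca W_t+N\cdot\ve W_t,\qquad N=S\times\Psi S,
\end{equation}
and $U_{SS}$ and $N$ are evaluated at $z_t$.
\end{prop}
\begin{proof}
Write $D(\Lambda v\tilde\Lambda^{-1})=\Lambda(\gamma v-v\tilde\gamma)\tilde\Lambda^{-1}$ for constant $v$, so that $\gamma=\Lambda^{-1}(d\Lambda+\Gamma\Lambda)$. Then $g(p,Db)=2J(\tilde\gamma_3-\gamma_3)$ and $\varpi=-\gamma_3-\tilde\gamma_3$. Hence
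$$
\sigma_t:=\tfrac12g(p,Db)+J\varpi_t=-2J\gamma_3=S\cdot(d\Lambda\,\Lambda^{-1}+\Gamma)\quad\text{at }z_t .
$$
Since $\partial_t\theta_t=g(p,Db)$, we get $\Phi=\theta_0+\int_0^1\sigma_t\,dt=\Phi_0+\int_0^1(1-t)\partial_t\sigma_t\,dt$. The frame is parallel in $t$, so $\partial_t\sigma_t$ is a curvature term:
$$
\partial_t\sigma_t=\Psi S\cdot\ve(b\,\overline{\delta z_t})=-\Psi S\cdot\ve(S\bar W_t)=-\tau_t .
$$
Finally, $R^+(b,p)b=-(U_{SS}+N)p/\mu$ by Lemma \ref{structure}, which gives (\ref{Theta}).
\end{proof}

Let $\{\cdot,\cdot\}_0$ be the bracket of $d\Phi_0$, and let $X_\varphi$ denote Hamiltonian vector fields for this bracket. Varying $p$, $z$ and $\Lambda$ in the action, we find that $X_\varphi$ is given by
\begin{equation}\label{ham}
\delta z=\partial_p\varphi,\qquad g(\delta p,v)=-\nabla_v\varphi+\Psi S\cdot\ve(v\,\overline{\delta z}),\qquad \delta S=2\,\partial_S\varphi\times S .
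\end{equation}
Up to normalization, this is the bracket of the supercotangent bundle \cite{Rot90,Mic10} on functions of $z$, $p$ and the spin bilinears, with the right-handed bilinears set to zero.

\subsection{The graded algebra of observables}

Let $\cA$ be the algebra of power series in $S$ whose terms are polynomials in $\mu^{\pm1}$, in the components of $\ka,\la,E,F,S$, and in the functions $M\zeta^{-2j-1}$ and $\tM\tilde\zeta^{-2j-1}$, $j\geq0$. Observables are its rotation-invariant elements. We regard $M$ and $\tM$ as independent parameters. By Remark \ref{free}, an observable which vanishes for all metrics with $M=0$ is divisible by $M$, and likewise for $\tM$. We assign the following weights:
$$
\ka,\la,\mu:\ 0,\qquad E,F:\ 1,\qquad M,\tM:\ 2,\qquad S:\ -1 .
$$
The word \emph{order} always refers to the degree in $S$.

\begin{lem}\label{bracket}
The bracket $\{\cdot,\cdot\}$ preserves the observables and raises the weight by one. Hamiltonian vector fields do not lower the order. If $\{\varphi,\psi\}_0$ is divisible by $M$, then
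$$
\medbox{\{\varphi,\psi\}\equiv\{\hat\varphi,\hat\psi\}_0\pmod{M^2},\qquad\text{where }\hat\varphi=\varphi-\Theta(X_\varphi).}
$$
\end{lem}
\begin{proof}
Give $W$, $w$ and $\delta S$ the weights $-1$, $0$ and $-1$. The formulas (\ref{var}) preserve the weight, and so does the Jacobi equation $\partial_t^2\,\delta z_t=R(b,\delta z_t)b$. Therefore $\Theta$ has coefficients in $\cA$ and has weight $-1$, like $\Phi_0$. Moreover $d\Theta$ is $O(S)$ and divisible by $M$. So the inverse of $d\Phi_0+d\Theta$ is given by a Neumann series in $\cA$. By (\ref{ham}), the component $\delta S$ of any Hamiltonian vector field is $O(S)$. This proves the first two statements.

The first two terms of the Neumann series give $\{\varphi,\psi\}\equiv\{\varphi,\psi\}_0+d\Theta(X_\varphi,X_\psi)$ modulo $M^2$. We have
$$
d\Theta(X_\varphi,X_\psi)=-\{\varphi,\Theta(X_\psi)\}_0-\{\Theta(X_\varphi),\psi\}_0-\Theta([X_\varphi,X_\psi]),
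$$
and the last term is divisible by $M^2$ by hypothesis.
\end{proof}

\section{Constants of motion in the half-flat case}

We introduce the vectors
$$
n=S\times F/\mu,\qquad D=ES/\mu+n,\qquad l=S\times\la,\qquad e=Y\times S .
$$
From here on, $D$ denotes this vector. Along $z_t$, the formulas (\ref{var}) with $W=-S/\mu$ and $w=0$ give
\begin{equation}\label{string}
\partial_t\ka=-D,\qquad\partial_tY=-2n,\qquad\partial_tE=S\cdot(A+B),\qquad\partial_tF=-S\times(A-B).
\end{equation}

\begin{defi}
Let $u_t=(1-t)\la_t+t\ka_t-2t(1-t)n_t$. We set
$$
\medbox{q=S\cdot Y,\qquad k=\tfrac14Y^2+\la\cdot n,\qquad K^\natural=k+\frac1\mu\int_0^1(S\times A_t)\cdot(S\times u_t)\,dt .}
$$
\end{defi}

By (\ref{string}), $q$ is constant along $z_t$. Evaluating it at $x=z_{1/2}$, we see that $q=\pm4\,\cY(p,a)$. We also have $\frac14Y^2=-g(\cY p,\cY p)/\mu$. The weights of $H$, $q$ and $K^\natural$ are $0$, $-1$ and $0$.

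All our functions are homogeneous under simultaneous scaling of $p$ and $S$, and the flows used below preserve $\mu$. So we evaluate at $\mu=1$, once the derivatives have been taken.

\subsection{The case $M=0$}

If $M=0$, then $\Theta=0$, $H=\mu/2$ and $K^\natural=k$. From (\ref{var}) and (\ref{ham}) we obtain the following Hamiltonian vector fields:
\begin{equation}\label{flows}
\begin{array}{llll}
X_H: & W=1, & w=0, & \delta S=0,\\[2pt]
X_q: & W=2l, & w=2n, & \delta S=2e,\\[2pt]
X_k: & W=\ka\times\la+(lF)+r, & w=Y\times F-En-n\times F-\beta\,\la\times l, & \delta S=2(F\times\la)\times S,
\end{array}
\end{equation}
where $r=\lF S-2\Sl F+\SF\la-El$.

\begin{lem}\label{Mzero}
If $M=0$, the functions $H$, $q$ and $k$ commute.
\end{lem}
\begin{proof}
Along $X_H$ we have $\delta\ka=\delta\la=F$ and $\delta F=-\beta\la$. So $S$, $Y$ and $\la\times F$ are constant, and hence so are $q$ and $k$. Next, $X_kq=\delta S\cdot Y-2\ve W\cdot n+2w\cdot l$. The terms of order one are twice
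$$
\big[\SF(\la Y)-\Sl(FY)\big]-\big[q\lF-\Sl(FY)\big]+\big[q\lF-\SF(\la Y)\big]=0 .
$$
The terms of order two cancel, since $r\cdot n$ and the order two part of $w\cdot l$ both equal $-\SF(lF)-E(ln)$.
\end{proof}

\subsection{The case $\tM=0$}

\begin{prop}\label{halfflat}
If $M=0$ or $\tM=0$, the functions $H$, $q$ and $K^\natural$ commute, at all orders in spin.
\end{prop}
\begin{proof}
Definition \ref{model} is unchanged if $b$ is replaced by $-b$. So we can repeat Section 3.2 with $-b$ and the opposite complex orientation, which amounts to replacing tangent vectors by their quaternionic conjugates. After conjugation by $p$, this mirror description is obtained from the first one by
$$
t\mapsto1-t,\qquad M\leftrightarrow\tM,\qquad(\ka,\la,E,F,S,A,B)\mapsto(-\la,-\ka,E,-F,S,-B,-A).
$$
It leaves $q$ unchanged. Consider now
$$
k_t=\tfrac14Y_t^2+\big((1-t)\la_t+t\ka_t\big)\cdot n_t-t(1-t)n_t^2 .
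$$
Then $k_0=k$, and $k_1$ is the mirror image of $k$. By (\ref{string}),
$$
\partial_tk_t=u_t\cdot\partial_tn_t=\big(S\times(A_t-B_t)\big)\cdot(S\times u_t).
$$
Hence $K^\natural=k_1+\int_0^1(S\times B_t)\cdot(S\times u_t)\,dt$, which says that $K^\natural$ equals its mirror image. Lemma \ref{Mzero}, applied in both descriptions, gives the result.
\end{proof}

\section{Constants of motion in the general case}

\subsection{Reduction to three terms}

By Proposition \ref{halfflat}, the brackets $\{q,H\}$ and $\{K^\natural,H\}$ are divisible by $M\tM$. Their weights are $0$ and $1$. Modulo $O(S^5)$, the grading therefore leaves only three terms:
\begin{enumerate}
\item in $\{q,H\}$, a term $M\tM f(\ka,\la,S)$ of order four;
\item in $\{K^\natural,H\}$, a term of the same form, of order three;
\item in $\{K^\natural,H\}$, a term of order four, equal to $M\tM$ times a linear form in $(E,F)$.
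\end{enumerate}
They are linear in $M$, so Lemma \ref{bracket} computes them. We need the abbreviations
\begin{gather*}
\eta=S^2U_{SS\la}-2\Sl U_{SSS},\qquad T=qU_{SS}-S^2U_{SY},\qquad\Delta=(\ka l)=(Yl),\\
L=-ET+(Yn)U_{SS}+2\Sl U_{Sn}-\SF U_{Se}.
\end{gather*}
The symbol $\partial_c$ differentiates $U$ and $Z$ along $c$, and keeps all other factors fixed.

\begin{lem}\label{expansions}
Modulo $M^2$ and $O(S^5)$, we have
$$
\hat H=\tfrac12\mu+V,\qquad\hat q=q+q_3+q_4,\qquad\hat K^\natural=k+K_2+K_3+K_4+G_0 .
$$
Here $G_0$ has order four and is of the form $M\tM f(\ka,\la,S)$, and
\begin{align*}
V&=\tfrac12U_{SS}-\tfrac16U_{SSD}+\tfrac1{24}U_{SSDD}+\tfrac1{24}\beta\eta,\\
q_3&=-Z_{SSS}+\tfrac23T,\qquad q_4=\tfrac13Z_{SSSD}-\tfrac16\partial_DT,\\
K_2&=-Z_{SS}-\tfrac12Z_{SSY},\qquad K_3=EZ_{SSS}+\tfrac16Z_{SSYD}+\tfrac13L,\\
K_4&=-\tfrac13EZ_{SSSD}-\tfrac1{24}Z_{SSYDD}-\tfrac1{12}\partial_DL+\tfrac16\SF\big(S^2U_{SF}-\SF U_{SS}\big).
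\end{align*}
\end{lem}
\begin{proof}
Modulo $M^2$, we may evaluate $\Theta$ on the vector fields (\ref{flows}).

For $X_H$, the Jacobi field is $\delta z_t=p+\frac{t^2}2R^-(b,p)b+O(S^3)$. By (\ref{Theta}), its second term contributes $-\frac1{24}g(R^+(b,p)b,R^-(b,p)b)$ to $\hat H$. This cancels the second term of $H$, and leaves
\begin{equation}\label{Vint}
V=\int_0^1(1-t)\,U_{SS}(\ka_t)\,dt .
\end{equation}
By (\ref{string}), $\ka_t=\ka-tD+\frac{t^2}2\beta\big(S^2\la-2\Sl S\big)$ modulo $M$ and $O(S^3)$. The formula for $V$ follows.

By the grading, the only term of $\hat q$ or $\hat K^\natural$ of order at most four which involves $M\tM$ is $G_0$. The other terms can thus be computed with a flat Jacobi equation. Then $\ka_t=\ka-tD$, $Y_t=Y-2tn$ and $W_t=W-t(\delta S+Sw)$. It follows that $u_t=\ka_t-(1-t)Y$, which equals $\la+tY-tn$ modulo $S$. In the rest of the proof, $U$, $Z$ and $N$ are evaluated at $\ka_t$. By (\ref{hom}) and (\ref{Z}),
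$$
N\cdot(S\times u_t)=-Z_{SSS}+(1-t)T .
$$

For $X_q$ we find $W_t=2S\times u_t$. So $\hat q-q=2\int_0^1(1-t)\big(-Z_{SSS}+(1-t)T\big)dt$, which gives $q_3$ and $q_4$.

For $X_k$ we find $\sca W_t=-u_t\cdot n$ and, modulo $S$,
$$
\ve W_t\equiv Y\times\ka_t-E\,S\times u_t-2(1-t)\Sl F+\SF\big[(1-2t)\ka_t-(1-t)Y+2t(1-t)n\big].
$$
We insert this in (\ref{tau}). The products that occur are
\begin{gather*}
N\cdot S=N\cdot\ka_t=0,\qquad N\cdot F=-U_{Sn},\qquad N\cdot Y=U_{Se},\qquad N\cdot n=S^2U_{SF}-\SF U_{SS},\\
N\cdot(Y\times\ka_t)=-2qU_S-(S\ka_t)U_{SY},\qquad(\ka_tn)U_{SS}=Z_{SSn}.
\end{gather*}
They give
$$
\tau_t=EZ_{SSS}-Z_{SSn}-2qU_S-(S\ka_t)U_{SY}+(1-t)\big[L+2t\SF\,N\cdot n\big].
$$
The integrand of $K^\natural-k$ is $-Z_{SS}-(1-t)(S^2U_Y-qU_S)$. We add the two contributions, using $Z_{SSY}=S^2U_Y+qU_S+(S\ka_t)U_{SY}$ and $\int_0^1Z_{SS}\,dt=Z_{SS}(\ka)-\int_0^1(1-t)Z_{SSD}\,dt$. The part of $\hat K^\natural$ proportional to $M$ and free of $\tM$ is then
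$$
-Z_{SS}(\ka)+\int_0^1(1-t)\big(2EZ_{SSS}-Z_{SSY}\big)dt+\int_0^1(1-t)^2\big[L+2t\SF\,N\cdot n\big]dt .
$$
Its Taylor expansion in $D$ gives $K_2$, $K_3$ and $K_4$.
\end{proof}

Let $X$ be the vector field $X_q$ or $X_k$ of (\ref{flows}), and let $\varphi$ be $q$ or $K^\natural$ accordingly. Modulo $M^2$,
$$
\{\varphi,H\}\equiv X_{\mu/2}\,\hat\varphi-XV .
$$
The field $X_{\mu/2}$ has $W=1$, $w=\Psi S$ and $\delta S=0$. Hence $\delta\ka=\delta\la=F$ and $\delta P=-\beta\la$, up to terms proportional to $M$ and free of $\tM$. For a function of $(\ka,\la,S)$, a dot will denote the derivative $F\cdot(\partial_\ka+\partial_\la)$.

Apart from $\dot G_0$, the terms in $M\tM$ thus have three sources:
\begin{itemize}
\item[(I)] the operator $-\beta\,\la\cdot\partial/\partial F$, applied to the $q_j$ or to the $K_j$;
\item[(II)] the expression $\frac16U_{SS,\delta D}-\frac1{12}U_{SSD,\delta D}$, where $\delta D=\delta E\,S+S\times\delta F$ is computed from the part of $XP$ which is proportional to $\beta$;
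\item[(III)] the term $-\frac1{24}X(\beta\eta)$, in which only the order-preserving part of $X$ matters.
\end{itemize}

\subsection{R\"udiger's invariant}

\begin{prop}\label{rudiger}
We have $\{q,H\}=O(S^5)$.
\end{prop}
\begin{proof}
Set $\Pi=\big(\Sk+3\Sl\big)U_{SSl}+S^2U_{Sl}-S^2U_{S\la l}$. By (\ref{hom}) and (\ref{Z}),
$$
Z_{SSSl}=\Delta U_{SSS}=\Sk U_{SSl}+2S^2U_{Sl},\qquad\partial_lT=qU_{SSl}+3S^2U_{Sl}+S^2U_{S\la l}.
$$
Since $q=\Sk-\Sl$, we deduce that
\begin{equation}\label{Pi1}
2Z_{SSSl}-\partial_lT=\Pi-2\Sl U_{SSl}.
\end{equation}
So (I) equals $-\frac\beta6\big(\Pi-2\Sl U_{SSl}\big)$.

In (II) we have $\delta P=2\beta\,\la\times l$ and $\delta D=-2\beta\Sl l$. This term equals $-\frac\beta3\Sl U_{SSl}$.

In (III), the order-preserving part of $X_q$ is $\delta S=2e$. As $e=\ka\times S+l$, the identities (\ref{rot}) give $U_{SSe}=U_{SSl}$ and $U_{S\la e}=U_{S\la l}+U_{Sl}$. Moreover $(e\la)=\Delta$. Therefore
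\begin{equation}\label{Pi2}
e\cdot\frac{\partial\eta}{\partial S}=2S^2U_{S\la e}-2\Delta U_{SSS}-6\Sl U_{SSe}=-2\Pi .
\end{equation}
So (III) equals $\frac\beta6\Pi$, and the three terms add up to zero.
\end{proof}

\subsection{Carter's constant}

\begin{prop}\label{carter}
Let $G_1=\frac{\beta}{24}\big(\kl\eta-3S^2\la^2U_{SS}\big)$. Then $K=K^\natural+G_1-G_0$ satisfies $\{K,H\}=O(S^5)$.
\end{prop}
\begin{proof}
Since $\{G_1-G_0,H\}=\dot G_1-\dot G_0+O(S^5)$, we have to show that (I), (II) and (III) add up to $-\dot G_1$.

\emph{Step 1: the variation of $D$.} By (\ref{var}) and (\ref{flows}), the part of $X_kP$ proportional to $\beta$ is $-\beta\big(\la\bar W+(\la\times l)P\big)$. Its scalar part vanishes. Its vector part is $\beta$ times
$$
\la^2\ka-\kl\la-2(lF)\la-2\la^2n-2E\,\la\times l ,
$$
where we have used $(lF)\la=\Sl\,\la\times F-\la^2n+\lF l$. Hence
\begin{equation}\label{dD}
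\delta D/\beta=\big[\la^2S\times\ka-\kl l\big]+2\big[\big(E\Sl-(lF)\big)l-\la^2S\times n\big].
\end{equation}

\emph{Step 2: order three.} We have $\la\cdot\partial L/\partial F=\Delta U_{SS}+2\Sl U_{Sl}-\Sl U_{Se}$, and $U_{Se}=U_{Sl}$. By (\ref{hom}) and (\ref{Z}),
$$
Z_{SSYl}=-2\Delta U_{SS}-\kl U_{SSl}-2\Sl U_{Sl}.
$$
So (I) equals $\frac\beta6\kl U_{SSl}$. By (\ref{dD}) and (\ref{rot}), (II) equals $-\frac\beta6\kl U_{SSl}$. Their sum is zero, and (III) does not contribute at this order.

\emph{Step 3: order four.} Differentiating $K_4$, and using (\ref{dD}) and (\ref{rot}), we get
\begin{align*}
\tfrac{12}\beta\,\mathrm{(I)}={}&4EZ_{SSSl}+Z_{SSYDl}-E\,\partial_lT+(Yn)U_{SSl}+2\Sl U_{Snl}-\SF U_{Sel}\\
&+\Delta U_{SSD}+2\Sl U_{SlD}-\Sl U_{SeD}\\
&-2S^2\big(\Sl U_{SF}+\SF U_{S\la}\big)+4\SF\Sl U_{SS},\\
\tfrac{12}\beta\,\mathrm{(II)}={}&4\big(E\Sl-(lF)\big)U_{SSl}-3\la^2U_{SS,S\times n}+\kl U_{SSDl}.
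\end{align*}
The order-preserving part of $X_k$ is $X^E+X^F$. The field $X^E$ is $\delta\ka=E\,Y\times\ka$, $\delta\la=E\,Y\times\la$, and $X^F$ is
\begin{gather*}
\delta\ka=\kF\la-\lF\ka,\qquad\delta S=2\SF\la-2\Sl F,\\
\delta\la=\big(2\lF-\kF\big)\la-\lF\ka+2\big(\kl-\la^2\big)F .
\end{gather*}

\emph{Step 4: the terms proportional to $E$.} We have $Z_{SSSYl}=-3Z_{SSSl}-\kl U_{SSSl}-3\Sl U_{SSl}$. With (\ref{Pi1}), the coefficient of $E$ in $\frac{12}\beta$(I) is
$$
\Pi-4\Sl U_{SSl}-\kl U_{SSSl}.
$$
In $\frac{12}\beta$(II) it is $4\Sl U_{SSl}+\kl U_{SSSl}$. On a rotation-invariant function, $X^E$ acts as $\delta S=-Ee$. So, by (\ref{Pi2}), the coefficient of $E$ in $\frac{12}\beta$(III) is $-\Pi$. The sum is zero.

\emph{Step 5: the terms linear in $F$ in} (I) \emph{and} (II). Let $\Sigma$ be the sum of these terms, multiplied by $12/\beta$. From (\ref{hom}), (\ref{Z}) and (\ref{rot}) we have
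\begin{gather*}
Z_{SSYnl}=-3Z_{SSnl}-\kl U_{SSnl}-2\Sl U_{Snl}+(lF)U_{SSl},\\
Z_{SSnl}=\Delta U_{SSn}+(nl)U_{SS}=(\ka n)U_{SSl}+(nl)U_{SS},\\
U_{Sen}=U_{Snl}+\SF U_{SS}-S^2U_{SF},\qquad U_{Sel}=U_{Sll}+\Sl U_{SS}-S^2U_{S\la}.
\end{gather*}
Since $(Yn)=(\ka n)+(lF)$, this gives
\begin{align*}
\Sigma={}&-\Delta U_{SSn}-3(nl)U_{SS}-2(lF)U_{SSl}+\Sl U_{Snl}-\SF U_{Sll}-3\la^2U_{SS,S\times n}+\Sigma_0,\\
\Sigma_0={}&2\SF\Sl U_{SS}-S^2\big(\Sl U_{SF}+\SF U_{S\la}\big).
\end{align*}
A product of two triple products is a Gram determinant, so
\begin{align*}
\Delta U_{SSn}+3(nl)U_{SS}&=\big(\kF\Sl-\Sk\lF\big)U_{SSS}+\big(\Sk\SF-S^2\kF\big)U_{SS\la},\\
(lF)U_{SSl}&=\big(\Sl\lF-\la^2\SF\big)U_{SSS}+\big(\Sl\SF-S^2\lF\big)U_{SS\la}\\
&\quad+\big(S^2\la^2-\Sl^2\big)U_{SSF}.
\end{align*}
We expand $U_{Snl}$ and $U_{Sll}$ by (\ref{harm}), and use $S\times n=\SF S-S^2F$. The result is
\begin{align*}
\Sigma={}&\big[\Sk\lF-\Sl\kF-3\Sl\lF\big]U_{SSS}\\
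&+\big[S^2\kF+2S^2\lF-\Sk\SF-3\Sl\SF\big]U_{SS\la}\\
&+\big[S^2\la^2+3\Sl^2\big]U_{SSF}+S^2\big[\SF U_{S\la\la}-\Sl U_{S\la F}\big]+\Sigma_0 .
\end{align*}

\emph{Step 6: the terms linear in $F$ in} (III). Since $\beta=\tM(\la^2)^{-3/2}$, we have $X^F\beta=3\kF\beta+\kl\dot\beta$. Hence
$$
X^F(\beta\eta)=\big(\kl\beta\eta\big)^{\textstyle\cdot}+\beta\,\Xi,\qquad\Xi=\big(2\kF-\lF\big)\eta+X^F\eta-\kl\dot\eta .
$$
We split $X^F\eta-\kl\dot\eta$ according to the variable which is varied. By (\ref{hom}) and (\ref{exch}), the variation of $\ka$ contributes
\begin{multline*}
4\lF\eta+S^2\big[2\Sl U_{S\la F}-2\SF U_{S\la\la}+\la^2U_{SSF}-\lF U_{SS\la}\big]\\
-6\Sl\big[\Sl U_{SSF}-\SF U_{SS\la}\big].
\end{multline*}
The variation of $\la$ contributes
$$
\big(2\lF-\kF\big)\eta+\lF\big[3S^2U_{SS}+2\Sk U_{SSS}\big]+\big(\kl-2\la^2\big)\big[S^2U_{SSF}-2\SF U_{SSS}\big].
$$
The variation of $S$ contributes
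\begin{multline*}
4S^2\big[\SF U_{S\la\la}-\Sl U_{S\la F}\big]-4\big[\la^2\SF-\Sl\lF\big]U_{SSS}\\
-12\Sl\big[\SF U_{SS\la}-\Sl U_{SSF}\big].
\end{multline*}
Adding up, we find
\begin{align*}
\tfrac12\Xi={}&\big[\Sk\lF-\Sl\kF-3\Sl\lF-\SF\kl\big]U_{SSS}\\
&+\big[\tfrac12S^2\kF+2S^2\lF-3\Sl\SF\big]U_{SS\la}+\big[\tfrac12S^2\big(\kl-\la^2\big)+3\Sl^2\big]U_{SSF}\\
&+S^2\big[\SF U_{S\la\la}-\Sl U_{S\la F}\big]+\tfrac32S^2\lF U_{SS}.
\end{align*}

\emph{Step 7: conclusion.} Subtracting, we obtain
\begin{multline*}
\Sigma-\tfrac12\Xi=\SF\big[\kl U_{SSS}-\Sk U_{SS\la}\big]+\tfrac12S^2\big[\kF U_{SS\la}-\kl U_{SSF}\big]+\Sigma_0\\
+\tfrac32S^2\big[\la^2U_{SSF}-\lF U_{SS}\big].
\end{multline*}
The first line on the right vanishes by (\ref{exch}). The second line, multiplied by $\beta$, is $\frac32S^2(\beta\la^2U_{SS})^{\textstyle\cdot}$. So the sum of (I), (II) and (III) is
$$
\tfrac1{12}\Big(\tfrac32S^2\beta\la^2U_{SS}-\tfrac12\kl\beta\eta\Big)^{\textstyle\cdot}=-\dot G_1 .\qedhere
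$$
\end{proof}

\subsection{Involution and independence}

\begin{proof}[Proof of Theorem \ref{main}]
Since $q=\pm4Q$, the first two relations are Propositions \ref{rudiger} and \ref{carter}.

The function $K-K^\natural$ is divisible by $M\tM$. By Proposition \ref{halfflat}, so is $\{q,K\}$. This bracket has weight $0$, hence
$$
\{q,K\}=C(\ka,\la,S)+O(S^5),
$$
where $C$ has order four and is linear in $M$ and in $\tM$. By the Jacobi identity and Lemma \ref{bracket}, $\{\{q,K\},H\}=O(S^5)$. Therefore $\dot C=0$ for every $F$, and $C$ depends only on $Y$ and $S$. On the other hand, $C$ is odd in $\zeta$, by the definition of $\cA$. Analytic continuation around the cone $\ka^2=0$, with $Y$ and $S$ fixed, changes its sign. So $C=0$.

The bracket, $H$, $Q$ and the leading term of $K$ are real. We may thus replace $K$ by its real part.

In the Kerr space-time, the stationary and axial Killing vectors commute and preserve $\cY$. Their natural lifts preserve $\Phi$, $H$, $Q$ and $K$. Their comoments, obtained by evaluating $\Phi$ on these lifts, therefore commute exactly with each other and with $H$, $Q$ and $K$. As $J\to0$, the two comoments, $H$ and $K$ tend to functions of $(x,p)$ which are generically independent \cite{Car68}. The function $Q/J$ does not depend on $J$. Its derivative along the sphere of spin directions is non-zero unless $a$ and $\cY p$ are collinear. Independence for small $J$ follows.
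\end{proof}

\begin{rmk}\label{compton}
We outline a comparison with scattering amplitudes, which is not used in the proofs. Formula (\ref{Vint}), with $U_{SS}$ read as $S\cdot\Psi S$, holds in any vacuum to first order in the left-handed curvature. Take as background a right-handed plane wave $\epsilon\otimes\epsilon\,e^{k_1\cdot z}$. Add a left-handed wave with $S\cdot\Psi S=c(S)e^{k_2\cdot z}$, in the gauge $\epsilon\cdot k_2=0$. The Hessian of $k_2\cdot z$ is proportional to $\epsilon\otimes\epsilon\,e^{k_1\cdot z}$.

Integrating this Hessian along the world-line, and then along $z_t$, shows that the part of the action bilinear in the two waves is, beyond the dipole, proportional to
$$
c(S)\Big(\frac12+\frac\chi6+\frac{\chi^2}{24}\Big),\qquad\chi=k_2\cdot b+(k_1\cdot p)\frac{\epsilon\cdot b}{\epsilon\cdot p}.
$$
Here $c(S)$ is proportional to $\chi^2$. These are the terms of orders two to four of $e^\chi$. This is the exponential opposite-helicity Compton amplitude attributed to a Kerr black hole \cite{GOV19}, with phases referred to $z$. The coefficient $\frac1{24}$ in $H$ is what makes the fourth-order terms agree.
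\end{rmk}

\section{Outlook}

We make no claim at fifth order in spin. There, the grading allows more terms in the brackets, and $H$ admits new couplings involving the curvature and its first derivative. The exponential Compton amplitude also develops a spurious pole at that order. The method of Section 5 turns the existence of local constants of motion at fifth order into a finite computation, which would tell whether Theorem \ref{main} is sharp.

Proposition \ref{halfflat} has a conceptual proof, whereas the cancellations in Propositions \ref{rudiger} and \ref{carter} are obtained by calculation. Fourth order is the highest order seen by a field of spin two. It is natural to ask whether $Q$ and $K$ are the symbols of commuting symmetry operators for the massive spin-two field on the Kerr space-time, as their first-order truncations are for the Dirac field.

Finally, the five constants of Theorem \ref{main} should yield action variables and frequencies for bound orbits up to the hexadecapole. One would also like to include a cosmological constant, as is done in \cite{RID26} at second order.

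\begin{thebibliography}{99}

\bibitem{Akp26} D.~Akpinar. An amplitudes approach to spinning black hole scattering. arXiv:2611.02272.

\bibitem{ABGZ25} D.~Akpinar, G.~R.~Brown, R.~Gonzo and M.~Zeng. Unexpected symmetries of Kerr black hole scattering. arXiv:2508.10761.

\bibitem{Car68} B.~Carter. Global structure of the Kerr family of gravitational fields. \emph{Phys. Rev.}, 174:1559--1571, 1968.

\bibitem{Car68b} B.~Carter. Hamilton--Jacobi and Schr\"odinger separable solutions of Einstein's equations. \emph{Comm. Math. Phys.}, 10:280--310, 1968.

\bibitem{CDV23} G.~Comp\`ere, A.~Druart and J.~Vines. Motion in Kerr spacetime: conserved quantities at quadratic order in the spin for test black holes. \emph{SciPost Phys.}, 15:226, 2023.

\bibitem{FKK17} V.~P.~Frolov, P.~Krtou\v{s} and D.~Kubiz\v{n}\'ak. Black holes, hidden symmetries, and complete integrability. \emph{Living Rev. Relativ.}, 20:6, 2017.

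\bibitem{GRH93} G.~W.~Gibbons, R.~H.~Rietdijk and J.~W.~van Holten. SUSY in the sky. \emph{Nuclear Phys. B}, 404:42--64, 1993.

\bibitem{GMOOV21} A.~Guevara, B.~Maybee, A.~Ochirov, D.~O'Connell and J.~Vines. A worldsheet for Kerr. \emph{J. High Energy Phys.}, 03:201, 2021.

\bibitem{GOV19} A.~Guevara, A.~Ochirov and J.~Vines. Scattering of spinning black holes from exponentiated soft factors. \emph{J. High Energy Phys.}, 09:056, 2019.

\bibitem{Kim25} J.-H.~Kim. Note on the Kerr spinning-particle equations of motion. arXiv:2512.23697.

\bibitem{Kim26} J.-H.~Kim. Reimagining gravity: generalized symmetries, double copy, and spinning black holes. arXiv:2608.28736.

\bibitem{KL26} S.~Kim and S.~Lee. On the integrability of root-Kerr probe dynamics. arXiv:2604.26544.

\bibitem{Kun72} H.~P.~K\"unzle. Canonical dynamics of spinning particles in gravitational and electromagnetic fields. \emph{J. Math. Phys.}, 13:739--744, 1972.

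\bibitem{LS15} M.~Levi and J.~Steinhoff. Spinning gravitating objects in the effective field theory in the post-Newtonian scheme. \emph{J. High Energy Phys.}, 09:219, 2015.

\bibitem{Mic10} J.-P.~Michel. Conformal geometry of the supercotangent and spinor bundles. \emph{Comm. Math. Phys.}, 312:303--336, 2012.

\bibitem{OS22} A.~Ochirov and E.~Skvortsov. Chiral approach to massive higher spins. \emph{Phys. Rev. Lett.}, 129:241601, 2022.

\bibitem{Ram24} P.~Ramond. On the integrability of extended test body dynamics around black holes. arXiv:2402.02670.

\bibitem{RID26} P.~Ramond, S.~Isoyama and A.~Druart. Symplectic mechanics of relativistic spinning compact bodies. III. Quadratic-in-spin integrability in type-D Einstein spacetimes: persistence and breakdown. arXiv:2601.06416.

\bibitem{Rot90} M.~Rothstein. The structure of supersymplectic supermanifolds. In \emph{Lecture Notes in Phys.} 375, pages 331--343. Springer, 1991.

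\bibitem{Rud} R.~R\"udiger. Conserved quantities of spinning test particles in general relativity, I and II. \emph{Proc. Roy. Soc. London Ser. A}, 375:185--193, 1981, and 385:229--239, 1983.

\end{thebibliography}

\end{document}
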